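\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ind}{\mathbf{I}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
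\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Modular generalized Springer correspondence for $\GL(n)$]{A short proof of the modular generalized Springer correspondence for the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the modular generalized Springer correspondence for $\GL(n)$, due to Achar, Henderson, Juteau and Riche, including the classification of cuspidal pairs and the explicit formula. Over the regular matrices, parabolic induction becomes multiplication of polynomials. The Fourier transforms of all simple perverse sheaves can then be read off from one congruence for Euler characteristics. No Springer theory in characteristic zero is used.
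\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this note is to give a direct proof of the main results of Achar, Henderson, Juteau and Riche in~\cite{ahjr1}, namely Theorems 3.1, 3.3 and 3.4 of that paper. They extend Lusztig's generalized Springer correspondence~\cite{lusztig}, for the complex group $G=\GL(n)$, to sheaves with coefficients in a field $\bk$ of characteristic $\ell>0$.

\subsection{}
The simple $G$-equivariant perverse $\bk$-sheaves $\IC_\mu$ on the nilpotent cone $\cN_G$ are labelled by the partitions $\mu$ of $n$. The results in question say that $\IC_\mu$ is cuspidal exactly when $\mu=(n)$ and $n$ is a power of $\ell$, and that the simple quotients of the sheaves induced from cuspidal ones give a bijection
\begin{equation}\label{eqn:intro}
\bigsqcup_{\nu}\Irr(\bk[W_\nu])\simto\Irr(\Perv_G(\cN_G,\bk)),
\qquad
D^{\bla}\mapsto \IC_{\sum_q q(\lambda^{(q)})^\tr}.
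\end{equation}
Here $q$ runs over the powers of $\ell$, $\nu$ runs over the partitions of $n$ into such powers, and $W_\nu$ is the relative Weyl group of $\prod_j\GL(\nu_j)$. The remaining notation is explained in \S\ref{ss:comb}.

\subsection{}
In~\cite{ahjr1} the bijection is constructed by induction on $n$. The cuspidal sheaves come from Lusztig's cuspidal sheaves for $\SL(n)$ by modular reduction, their Fourier transforms are found by an argument of Mirkovi\'c~\cite{mirkovic}, and the induced sheaves are described using dimension estimates of Lusztig and Letellier~\cite{lusztig,letellier}. The formula in~\eqref{eqn:intro} needs a second induction. This rests on the explicit correspondence for $\SL(n)$ in characteristic zero~\cite{ls}, on its behaviour under Fourier transform~\cite{em}, and on the $W_\nu$-equivariance of the transitivity isomorphism for induction.

The existence of the correspondence was later proved for all reductive groups~\cite{ahjr2,ahjr3}. In particular,~\cite{ahjr3} derives the disjointness of the series from a Mackey formula, and reproves the classification of cuspidal pairs for $\GL(n)$ from a criterion involving Sylow subgroups. Another proof of that classification, due to Mautner, is reported in the introduction of~\cite{ahjr1}. We know of no published proof of the formula in~\eqref{eqn:intro} that avoids the theory in characteristic zero.

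\subsection{}
We go in the opposite order, and prove the formula first. After Fourier transform and restriction to regular matrices, parabolic induction is the direct image under multiplication of monic polynomials, which is a finite map between affine spaces (Proposition~\ref{prop:regular}). A congruence modulo $\ell$ shows that the direct image of the constant sheaf under $(f_1,\dots,f_q)\mapsto f_1\cdots f_q$ has the direct image under $f\mapsto f^q$ as a subquotient (Lemma~\ref{lem:smith}). These two facts determine the Fourier transform of every $\IC_\mu$. The induction series and the cuspidal objects are then found by comparing supports.

There is no induction on $n$. We use neither modular reduction, nor restriction functors, nor transitivity of induction, nor a Mackey formula. The inputs are the formal properties of perverse sheaves and of the Fourier--Sato transform, the exactness of parabolic induction, and the labelling of simple modules for symmetric groups. All of these already enter into the statement of the results. The recollement theorem of~\cite[\S4]{ahjr1} is a separate result, and is not treated here.

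\subsection{}
Several of the ideas are borrowed. The definition of the correspondence by Fourier transform, and the device of identifying two bijections by an inequality in the dominance order, come from~\cite{juteau} and~\cite{ahjr1}; the combinatorial bijection of \S\ref{ss:comb} is that of~\cite{ahjr1}. Lemma~\ref{lem:fourier} is well known~\cite{lusztig-fourier,mirkovic}. The geometry of regular elements in \S\ref{ss:regular} is classical and goes back to~\cite{kostant}. Perverse sheaves on spaces of polynomials were related to parabolic induction by Kapranov and Schechtman~\cite{kapranov-schechtman}, and direct images between symmetric products of the plane were studied with modular coefficients by Braden and Mautner~\cite{bm}. Lemma~\ref{lem:smith} is an elementary piece of Smith theory, whose sheaf-theoretic form is due to Treumann~\cite{treumann}; it is modelled on the familiar occurrence of the Frobenius twist of a vector space in its $\ell$-th tensor power. For $n=2$ the resulting composition factor appears in~\cite[\S8]{juteau}.

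\subsection{Organization of the paper}
Section~\ref{sec:background} fixes the sheaf-theoretic setting and computes induction over the regular matrices. The main results are stated in \S\ref{ss:statements} and proved in the rest of Section~\ref{sec:main}.

\section{Background on induction and Fourier transform}
\label{sec:background}

Varieties are complex and carry the classical topology. Sheaves have coefficients in an arbitrary field $\bk$ of characteristic $\ell>0$, and a sheaf on a closed subvariety is identified with its extension by zero. For a connected group, we view equivariant perverse sheaves as a full subcategory of all perverse sheaves; it is closed under subquotients.

\subsection{Perverse sheaves}
Below, $Z$ is a smooth irreducible locally closed subvariety and $\cL$ is a local system on $Z$. We use the following standard facts; see~\cite{bbd} or~\cite[Chapter 3]{achar}.

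\begin{itemize}
\item[(P1)] For an open embedding $j$, the functor $j^*$ is exact and takes a simple object to a simple object or to zero. The functor $j_{!*}$ is fully faithful, and $\cF\cong j_{!*}j^*\cF$ if $j^*$ kills no composition factor of $\cF$.
\item[(P2)] The functor $\IC(Z,\cdot)$ is fully faithful, and takes composition factors of $\cL$ to composition factors of $\IC(Z,\cL)$. Every nonzero subobject or quotient of $\IC(Z,\cL)$ has support $\overline Z$.
\item[(P3)] If $f$ is finite, then $f_*$ is exact and commutes with intermediate extension. Thus $f_*\IC(Z,\cL)\cong\IC(Z',\cL')$, where $Z'$ is any smooth dense open subset of $f(\overline Z)$ on which the left side is a shifted local system $\cL'[\dim Z]$.
\item[(P4)] If $f$ is smooth and surjective with connected fibres of dimension $e$, then $f^\dagger:=f^*[e]$ is exact and fully faithful, preserves simple objects, and takes $\IC(Z,\cL)$ to $\IC(f^{-1}(Z),f^*\cL)$.
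\item[(P5)] The product $\boxtimes$ is exact in each variable and commutes with $\IC$.
\end{itemize}

\subsection{Induction and cuspidal objects}
Let $G=\GL(n)$. A parabolic subgroup $P\subset G$ is the stabilizer of a flag $0=V_0\subsetneq\dots\subsetneq V_s=\C^n$. Its \emph{type} is $\alpha=(\alpha_1,\dots,\alpha_s)$, where $\alpha_j=\dim V_j/V_{j-1}$. Let $L\cong\prod_j\GL(\alpha_j)$ be a Levi factor. Write $\fg,\fp,\fl$ for the Lie algebras, $\fu$ for the nilradical of $\fp$, and $d=\dim G/P=\dim\fu$. Identifying $\fl$ with $\fp/\fu$, we have maps
\[
G\times^P\fl\xleftarrow{\ p\ }G\times^P\fp\xrightarrow{\ \pi\ }\fg .
\]
The middle space consists of the pairs of a matrix $x$ and an $x$-stable flag of type $\alpha$, and $\pi$ is proper.

For $\cF\in\Perv_L(\fl,\bk)$, let $\widetilde\cF$ be the shifted perverse sheaf on $G\times^P\fl$ whose pull-back to $G\times\fl$ is $\ubk\boxtimes\cF$; it is unique by (P4). Parabolic induction is the functor
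\[
\Ind_{L\subset P}^G(\cF)=\pi_!\,p^*\widetilde\cF\,[2d].
\]
This is Lusztig's form of the definition; in~\cite{ahjr1} the same functor is written in terms of equivariant derived categories. It restricts to an exact functor $\Perv_L(\cN_L,\bk)\to\Perv_G(\cN_G,\bk)$ by~\cite[Proposition 3.1]{am}.

A simple object of $\Perv_G(\cN_G,\bk)$ is \emph{cuspidal} if it is not a quotient of $\Ind_{L\subset P}^G(\cF)$ for any $P\ne G$ and $\cF\in\Perv_L(\cN_L,\bk)$. By adjunction, this says that its proper parabolic restrictions vanish.

\subsection{Fourier--Sato transform}
For a complex vector bundle $E$, let $\bT_E$ be the Fourier--Sato transform, shifted by $[\rk E]$. It is an equivalence from conic complexes on $E$ to conic complexes on $E^*$, and it preserves perversity and equivariance. It commutes with $\boxtimes$, and with the functors $(\cdot)^*$ and $(\cdot)_!$ attached to a change of base. For a map of bundles $\phi:E\to E'$ with transpose $\phi^\vee$, and $e=\rk E'-\rk E$, we have
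\begin{equation}\label{eqn:fourier}
\bT_{E'}\,\phi_!\cong(\phi^\vee)^*\,\bT_E[e],
\qquad
\bT_E\,\phi^*\cong(\phi^\vee)_!\,\bT_{E'}[e].
\end{equation}
See~\cite[\S3.7 and \S10.3]{ks} and~\cite[\S6]{brylinski}. We identify $\fg$ and $\fl$ with their duals by the trace form. Equivariant perverse sheaves on nilpotent cones are conic, since nilpotent orbits are stable under scaling.

\begin{lem}\label{lem:fourier}
For $\cF\in\Perv_L(\cN_L,\bk)$ we have $\bT_\fg(\Ind_{L\subset P}^G\cF)\cong\Ind_{L\subset P}^G(\bT_\fl\cF)$.
\end{lem}

\begin{proof}
Factor $\pi$ as the inclusion $i$ of $G\times^P\fp$ in $G\times^P\fg=G/P\times\fg$, followed by the projection to $\fg$. The dual of $\fp$ is $\fg/\fu$, and the following square of vector bundles over $G/P$ is cartesian:
\[
\xymatrix@R=3.5ex{
G\times^P\fp\ar[r]^-{i}\ar[d]_-{p} & G\times^P\fg\ar[d]^-{i^\vee}\\
G\times^P\fl\ar[r]^-{p^\vee} & G\times^P(\fg/\fu).
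}
\]
Apply~\eqref{eqn:fourier} to $i$ and to $p$. The shifts $[d]$ and $[-d]$ cancel, so base change gives
\[
\bT(i_!\,p^*\widetilde\cF)\cong(i^\vee)^*(p^\vee)_!\,\bT(\widetilde\cF)\cong i_!\,p^*\,\bT(\widetilde\cF).
\]
Moreover $\bT(\widetilde\cF)\cong\widetilde{\bT_\fl\cF}$, as one sees by pulling back to $G\times\fl$. It remains to push forward to $\fg$, which commutes with $\bT$.
\end{proof}

\subsection{Induction over the regular matrices}
\label{ss:regular}
Let $A_n=\C^n/\fS_n$ be the affine space of monic polynomials of degree $n$ in $t$, and put $A_\alpha=\prod_jA_{\alpha_j}$. Multiplication of polynomials is a finite map
\[
\Pi_\alpha:A_\alpha\to A_n.
\]
Let $\fg^\reg\subset\fg$ be the open set of matrices that make $\C^n$ a cyclic $\C[t]$-module, and let $\chi:\fg^\reg\to A_n$ be the characteristic polynomial. Each fibre of $\chi$ is the conjugacy class of a companion matrix. So the fibres are connected, and $\chi$ is smooth because it has a section through every point. Thus (P4) applies to $\chi$, and to the product $\chi_L:\fl^\reg\to A_\alpha$ of the corresponding maps for the factors of $L$.

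For $\cF\in\Perv_L(\cN_L,\bk)$ put
\[
\Phi_L(\cF)=(\bT_\fl\cF)|_{\fl^\reg}.
\]
This functor commutes with external products. By (P1), it is exact and takes a simple object to a simple object or to zero.

\begin{prop}\label{prop:regular}
If $\Phi_L(\cF)\cong\chi_L^\dagger\cK$ for a perverse sheaf $\cK$ on $A_\alpha$, then
\[
\Phi_G(\Ind_{L\subset P}^G\cF)\cong\chi^\dagger\,(\Pi_\alpha)_*\cK .
\]
\end{prop}

\begin{proof}
Let $x\in\fg^\reg$ and $f=\chi(x)$. The submodules of $\C^n\cong\C[t]/(f)$ are the spaces $\ker g(x)$ for the monic divisors $g$ of $f$, and $x$ has characteristic polynomial $g$ on $\ker g(x)$. Hence the $x$-stable flags of type $\alpha$ correspond bijectively to the points $(f_1,\dots,f_s)$ of $\Pi_\alpha^{-1}(f)$, where $f_j$ is the characteristic polynomial of $x$ on $V_j/V_{j-1}$. These polynomials define the map $c$ in the square
\[
\xymatrix@R=3.5ex{
\pi^{-1}(\fg^\reg)\ar[r]^-{c}\ar[d]_-{\pi} & A_\alpha\ar[d]^-{\Pi_\alpha}\\
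\fg^\reg\ar[r]^-{\chi} & A_n.
}
\]
The map from $\pi^{-1}(\fg^\reg)$ to the fibre product is bijective, and it is proper because $\pi$ is. So this is a cartesian square of topological spaces.

Subquotients of a cyclic $\C[t]$-module are cyclic, so $p$ sends $\pi^{-1}(\fg^\reg)$ into $G\times^P\fl^\reg$. On the latter set $\widetilde{\bT_\fl\cF}$ is the pull-back of $\cK[\dim\fl-n]$, since this holds on $G\times\fl^\reg$. As $\dim\fl+2d=n^2$, Lemma~\ref{lem:fourier} and proper base change give
\[
\Phi_G(\Ind_{L\subset P}^G\cF)\cong\pi_!\,c^*\cK[n^2-n]\cong\chi^\dagger(\Pi_\alpha)_*\cK.\qedhere
\]
\end{proof}

\subsection{Strata and local systems}
Let $\nu=(\nu_1,\dots,\nu_r)$ be a partition of $n$ with $r$ nonzero parts, and let $W_\nu\subset\fS_r$ be its stabilizer. Consider the finite $W_\nu$-invariant map
\[
\rho_\nu:\C^r\to A_n,\qquad z\mapsto\textstyle\prod_j(t-z_j)^{\nu_j}.
\]
Let $Z_\nu$ be the set of polynomials whose roots have multiplicities $\nu_1,\dots,\nu_r$. It is open and dense in the image of $\rho_\nu$, and its preimage is the set $\C^r_\circ$ of points with distinct coordinates. On $\C^r_\circ$ the map $\rho_\nu$ is an immersion whose fibres are free $W_\nu$-orbits, so $Z_\nu\cong\C^r_\circ/W_\nu$. Both $Z_\nu$ and $Y_\nu:=\chi^{-1}(Z_\nu)$ are therefore smooth and irreducible.

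A finite-dimensional $\bk[W_\nu]$-module $E$ gives a local system on $Z_\nu$, and by pull-back one on $Y_\nu$. We write $\IC(Z_\nu,E)$ and $\IC(Y_\nu,E)$ for the associated perverse sheaves on $A_n$ and on $\fg$. They are simple if $E$ is, and $\IC(Y_\nu,E)$ is the intermediate extension of $\chi^\dagger\IC(Z_\nu,E)$. The sets $Y_\nu$ are disjoint, so their closures are distinct, and (P2) gives
\begin{equation}\label{eqn:hom}
\Hom\bigl(\IC(Y_\nu,E),\IC(Y_{\nu'},E')\bigr)\cong
\begin{cases}
\Hom_{W_\nu}(E,E')&\text{if }\nu=\nu',\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $H\subset W_\nu$ is a subgroup with $\C^r/H$ smooth, and $\rho_{\nu,H}:\C^r/H\to A_n$ is induced by $\rho_\nu$, then (P3) gives
\begin{equation}\label{eqn:perm}
(\rho_{\nu,H})_*\ubk[r]\cong\IC(Z_\nu,\bk[W_\nu/H]).
\end{equation}

\begin{rmk}\label{rmk:compare}
Let $L\cong\prod_j\GL(\nu_j)$ be a Levi subgroup, with principal nilpotent orbit $\cO$. Then $N_G(L)/L\cong W_\nu$, canonically up to an inner automorphism. The centre of $\fl$ is $\C^r$, and $Y_\nu=G\cdot(\cO+\C^r_\circ)$. In~\cite{ahjr1}, local systems on $Y_\nu$ are defined by the $W_\nu$-covering $G\times^L(\cO+\C^r_\circ)\to Y_\nu$. This is the pull-back of $\C^r_\circ\to Z_\nu$: a point of either covering is a matrix in $Y_\nu$ with a numbering of its eigenvalues in which the $j$-th has multiplicity $\nu_j$. So our sheaves $\IC(Y_\nu,E)$ are those of~\cite{ahjr1}.
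\end{rmk}

\section{The correspondence for $\GL(n)$}
\label{sec:main}

\subsection{Combinatorics}
\label{ss:comb}
The letter $q$ always runs over $1,\ell,\ell^2,\dots$. For a partition $\lambda$, write $|\lambda|$ for its size, $\lambda^\tr$ for its transpose, and $\sm_j(\lambda)$ for the number of parts equal to $j\geq1$. It is \emph{$\ell$-regular} if all $\sm_j(\lambda)<\ell$. Let $\Part(n)$ be the set of partitions of $n$, with the dominance order, and $\Part(n,\ell)$ the subset of partitions into powers of $\ell$.

Let $\Lambda_n$ be the set of families $\bla=(\lambda^{(q)})_q$ of $\ell$-regular partitions with $\sum_qq|\lambda^{(q)}|=n$. We attach three partitions of $n$ to $\bla\in\Lambda_n$:
\begin{itemize}
\item $\nu(\bla)\in\Part(n,\ell)$ has $|\lambda^{(q)}|$ parts equal to $q$, for each $q$;
\item $\alpha(\bla)$ is made of $q$ copies of every part of $\lambda^{(q)}$, for each $q$;
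\item $\mu(\bla)=\alpha(\bla)^\tr=\sum_qq\,(\lambda^{(q)})^\tr$, the sum being taken termwise.
\end{itemize}
The identity $\sm_j(\alpha(\bla))=\sum_qq\,\sm_j(\lambda^{(q)})$ is an expansion in base $\ell$. Hence $\bla\mapsto\alpha(\bla)$ and $\bla\mapsto\mu(\bla)$ are bijections $\Lambda_n\to\Part(n)$.

For $\nu\in\Part(n,\ell)$ we have $W_\nu=\prod_q\fS_{\sm_q(\nu)}$. By~\cite[Theorem 11.5]{james}, its simple modules are, without repetition,
\[
D^\bla=D^{\lambda^{(1)}}\boxtimes D^{\lambda^{(\ell)}}\boxtimes D^{\lambda^{(\ell^2)}}\boxtimes\cdots
\qquad(\bla\in\Lambda_n,\ \nu(\bla)=\nu).
\]
By construction $D^\lambda$ is a quotient of the Specht module $S^\lambda$, which is a submodule of the Young permutation module of shape $\lambda$. So $D^\bla$ is a composition factor of $\bk[W_\nu/\fS_\bla]$, where $\fS_\bla=\prod_{q,j}\fS_{\lambda^{(q)}_j}$ is the Young subgroup.

Finally, centralizers in $G$ are connected, so the simple objects of $\Perv_G(\cN_G,\bk)$ are the sheaves $\IC_\mu=\IC(\cO_\mu,\ubk)$, where $\cO_\mu$ is the orbit of Jordan type $\mu\in\Part(n)$. The simple objects for a Levi subgroup are external products of such sheaves.

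\subsection{Statements of the main results}
\label{ss:statements}
The first statement is obtained in~\cite[\S3.4]{ahjr1} at the end of the argument. Here it is the starting point.

\begin{thm}\label{thm:fourier}
For every $\bla\in\Lambda_n$ we have $\bT_\fg(\IC_{\mu(\bla)})\cong\IC(Y_{\nu(\bla)},D^\bla)$.
\end{thm}

The second is~\cite[Theorem 3.1]{ahjr1}.

\begin{thm}\label{thm:cuspidal}
The sheaf $\IC_\mu$ is cuspidal if and only if $n$ is a power of $\ell$ and $\mu=(n)$.
\end{thm}

Applied factor by factor, it shows that the Levi subgroups carrying a cuspidal object are the $L\cong\prod_j\GL(\nu_j)$ with $\nu\in\Part(n,\ell)$, and that this object is $\IC_{[\nu]}=\IC_{(\nu_1)}\boxtimes\dots\boxtimes\IC_{(\nu_r)}$. For each $\nu\in\Part(n,\ell)$, take any such $L$ and any parabolic subgroup $P$ with Levi factor $L$, and put $\cI_\nu=\Ind_{L\subset P}^G(\IC_{[\nu]})$. The third statement combines~\cite[Theorems 3.3 and 3.4]{ahjr1}. By Remark~\ref{rmk:compare}, the maps $\psi_\nu$ in it are the ones defined there.

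\begin{thm}\label{thm:main}
The isomorphism class of $\cI_\nu$ depends only on $\nu$. Each $\IC_\mu$ is a quotient of $\cI_\nu$ for exactly one $\nu\in\Part(n,\ell)$. The rule
\[
\bT_\fg(\psi_\nu(E))\cong\IC(Y_\nu,E)
\]
defines a bijection $\psi_\nu$ from $\Irr(\bk[W_\nu])$ to the set of isomorphism classes of simple quotients of $\cI_\nu$. Together these maps form a bijection
\[
\bigsqcup_{\nu\in\Part(n,\ell)}\Irr(\bk[W_\nu])\simto\Irr(\Perv_G(\cN_G,\bk)),
\]
and $\psi_\nu(D^\bla)=\IC_{\sum_qq(\lambda^{(q)})^\tr}$.
\end{thm}

\subsection{A fixed point lemma}

\begin{lem}\label{lem:smith}
Let $\sigma$ be a linear automorphism of a finite-dimensional complex vector space $X$, of order a power of $\ell$. Let $f:X\to Y$ be a finite morphism of affine varieties with $f\circ\sigma=f$. Then $f_*\ubk_{X^\sigma}[\dim X^\sigma]$ is a subquotient of the perverse sheaf $f_*\ubk_X[\dim X]$.
\end{lem}

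\begin{proof}
Passing along the chain $X^\sigma\subset X^{\sigma^\ell}\subset X^{\sigma^{\ell^2}}\subset\dots\subset X$, we may assume that $C=\langle\sigma\rangle$ has order $\ell$. Write $X=X^\sigma\oplus V$ with $V$ stable under $C$. Since $\ell$ is prime, $C$ acts freely on $V\smallsetminus\{0\}$. Let $h:V\to V/C$ be the quotient map, let $U$ be the complement of $h(0)$, and let $\delta$ be the skyscraper sheaf $\bk$ at $h(0)$.

On $U$, the perverse sheaf $\cG=h_*\ubk_V[\dim V]$ is the shifted local system attached to $\bk[C]\cong\bk[\sigma]/(\sigma-1)^\ell$. This module has $\ell$ composition factors, all trivial. In the Grothendieck group we therefore have
\[
[\cG]=\ell\,[\IC(U,\ubk)]+a\,[\delta],
\]
where $a$ is the multiplicity of $\delta$ in $\cG$. Take Euler characteristics of stalks at $h(0)$. The fibre of $h$ there is a single point, so $(-1)^{\dim V}\equiv a\pmod\ell$. Hence $a\ne0$, and $\delta$ is a subquotient of $\cG$.

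Now $f$ factors through a finite map $\bar f:X^\sigma\times V/C\to Y$. The exact functor $\bar f_*(\ubk_{X^\sigma}[\dim X^\sigma]\boxtimes\,\cdot\,)$ takes $\cG$ to $f_*\ubk_X[\dim X]$ and $\delta$ to $f_*\ubk_{X^\sigma}[\dim X^\sigma]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fourier}}
Fix $\bla\in\Lambda_n$. Put $\alpha=\alpha(\bla)$ and $\nu=\nu(\bla)$, and let $r$ be the number of parts of $\nu$. We first show that
\begin{equation}\label{eqn:factor}
\IC(Z_\nu,D^\bla)\text{ is a composition factor of }(\Pi_\alpha)_*\ubk[n].
\end{equation}
After reordering its factors, $A_\alpha$ is $\prod_{q,j}(A_{\lambda^{(q)}_j})^q$. It is a vector space, with the non-leading coefficients as coordinates. Let $\sigma$ act by cyclically permuting the $q$ factors in each block $(A_{\lambda^{(q)}_j})^q$. Then $\sigma$ is linear, its order is a power of $\ell$, and $\Pi_\alpha\circ\sigma=\Pi_\alpha$. Its fixed space is
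\[
A_\alpha^\sigma=\textstyle\prod_{q,j}A_{\lambda^{(q)}_j}=\C^r/\fS_\bla.
\]
The restriction of $\Pi_\alpha$ to this space is $(f_{q,j})\mapsto\prod_{q,j} f_{q,j}^{\,q}$, which is the map $\rho_{\nu,\fS_\bla}$. By Lemma~\ref{lem:smith} and~\eqref{eqn:perm}, $\IC(Z_\nu,\bk[W_\nu/\fS_\bla])$ is a subquotient of $(\Pi_\alpha)_*\ubk[n]$. Since $D^\bla$ is a composition factor of $\bk[W_\nu/\fS_\bla]$, we obtain~\eqref{eqn:factor} from (P2).

Now take $P$ of type $\alpha$, and let $\cS_\alpha=\Ind_{L\subset P}^G(\ubk_{\{0\}})$. We have $\bT_\fl(\ubk_{\{0\}})\cong\ubk_\fl[\dim\fl]$, so Proposition~\ref{prop:regular} gives
\[
\Phi_G(\cS_\alpha)\cong\chi^\dagger(\Pi_\alpha)_*\ubk[n].
\]
By~\eqref{eqn:factor} and (P4), this has $\chi^\dagger\IC(Z_\nu,D^\bla)$ as a composition factor. That factor must be the image under $\Phi_G$ of a composition factor of $\cS_\alpha$, which we write as $\IC_{\beta^\tr}$ with $\beta=\beta(\bla)\in\Part(n)$. As $\bT_\fg(\IC_{\beta^\tr})$ is simple, (P1) gives
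\begin{equation}\label{eqn:beta}
\bT_\fg(\IC_{\beta^\tr})\cong\IC(Y_\nu,D^\bla).
\end{equation}

It remains to see that $\beta=\alpha$. A matrix $x\in\cO_{\beta^\tr}$ lies in the support of $\cS_\alpha$, so there is a flag of type $\alpha$ with $xV_j\subset V_{j-1}$ for all $j$. Hence
\[
\alpha_1+\dots+\alpha_j=\dim V_j\le\dim\ker x^j=\beta_1+\dots+\beta_j,
\]
that is, $\alpha\le\beta$. By~\eqref{eqn:hom}, the right-hand side of~\eqref{eqn:beta} determines $\bla$. So $\alpha(\bla)\mapsto\beta(\bla)$ is an injective map from $\Part(n)$ to itself. A permutation of a finite ordered set that sends each element to a greater or equal one is the identity. \qed

\begin{rmk}
For example, let $\ell=2$ and $\mu=(4,1,1)$, so that $\alpha=(3,1,1,1)$. Then $\sigma$ exchanges two of the three linear factors, and on its fixed space $\Pi_\alpha$ is $(f,g,h)\mapsto fgh^2$, with $f,g,h$ of degrees $3,1,1$. Accordingly $\lambda^{(1)}=(3,1)$, $\lambda^{(2)}=(1)$ and $\nu=(2,1,1,1,1)$, in agreement with~\cite[Figure 1]{ahjr1}.
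\end{rmk}

\subsection{Proofs of Theorems~\ref{thm:cuspidal} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Theorem~\ref{thm:fourier} for $\GL(q)$, with $\lambda^{(q)}=(1)$, gives
\begin{equation}\label{eqn:line}
\Phi_{\GL(q)}(\IC_{(q)})\cong\chi^\dagger\IC(Z_{(q)},\bk)\cong\chi^\dagger(\rho_{(q)})_*\ubk[1].
\end{equation}
Let $\nu\in\Part(n,\ell)$ have $r$ parts. The type $\alpha$ of the parabolic subgroup used to define $\cI_\nu$ is a rearrangement of $\nu$, so $\Pi_\alpha\circ\prod_j\rho_{(\alpha_j)}$ equals $\rho_\nu$ up to a permutation of the coordinates of $\C^r$. Taking external products in~\eqref{eqn:line}, and applying Proposition~\ref{prop:regular} and~\eqref{eqn:perm}, we find
\[
\Phi_G(\cI_\nu)\cong\chi^\dagger(\rho_\nu)_*\ubk[r]\cong\chi^\dagger\IC(Z_\nu,\bk[W_\nu]).
\]
Every partition of $n$ has the form $\mu(\bla)$, so by Theorem~\ref{thm:fourier} the functor $\Phi_G$ kills no simple object. By (P1), $\bT_\fg(\cI_\nu)$ is then the intermediate extension of $\Phi_G(\cI_\nu)$:
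\[
\bT_\fg(\cI_\nu)\cong\IC(Y_\nu,\bk[W_\nu]).
\]
In particular $\cI_\nu$ does not depend on $L$ or $P$. Since $\bT_\fg$ is an equivalence, Theorem~\ref{thm:fourier} and~\eqref{eqn:hom} now give
\[
\Hom(\cI_\nu,\IC_{\mu(\bla)})\cong
\begin{cases}
D^\bla&\text{if }\nu(\bla)=\nu,\\
0&\text{otherwise.}
\end{cases}
\]
Thus the simple quotients of $\cI_\nu$ are exactly the $\IC_{\mu(\bla)}$ with $\nu(\bla)=\nu$, and Theorem~\ref{thm:fourier} says that $\psi_\nu(D^\bla)=\IC_{\mu(\bla)}$. As $\bla\mapsto\mu(\bla)$ is a bijection, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:cuspidal}}]
We have just seen that $\IC_{\mu(\bla)}$ is a quotient of $\cI_{\nu(\bla)}$. If it is cuspidal, then $\nu(\bla)=(n)$, so $n$ is a power of $\ell$ and $\mu(\bla)=(n)$.

Conversely, let $n$ be a power of $\ell$. Suppose that $\IC_{(n)}$ is a quotient of $\Ind_{L\subset P}^G(\cF)$, where $P$ has type $(\alpha_1,\dots,\alpha_s)$ with $s\ge2$. Induction is exact, so we may take $\cF$ simple. By Theorem~\ref{thm:fourier} for the factors of $L$ and (P5), we have $\Phi_L(\cF)\cong\chi_L^\dagger\IC(Z,\cL)$, where $Z\subset A_\alpha$ is a product of $s$ strata, each of positive dimension. Proposition~\ref{prop:regular} and (P3) give
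\[
\Phi_G(\Ind_{L\subset P}^G\cF)\cong\chi^\dagger\IC(Z',\cL'),\qquad\dim Z'=\dim Z\ge2.
\]
Apply the exact functor $\Phi_G$ to the surjection onto $\IC_{(n)}$. By~\eqref{eqn:line} and (P4), we obtain a nonzero morphism $\IC(Z',\cL')\to\IC(Z_{(n)},\bk)$. Its image is supported on the curve $Z_{(n)}$, which contradicts (P2).
\end{proof}

\begin{rmk}
The proofs also apply when $\bk$ has characteristic zero, if $q$ takes only the value $1$ and every partition counts as regular. In that case $\sigma$ is the identity, and Lemma~\ref{lem:smith} is not needed.
\end{rmk}

\end{document}
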